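\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{reduction}{Reduction to Lemma~\ref{le:key}}

\begin{document}

\title[The Elman--Lam Problem in Characteristic $p$]
{The Elman--Lam Problem for Kato--Milne Cohomology in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an algebraic extension of a field $F$ of characteristic $p$, and let $m\ge 1$. We show that the $p$-primary Kato--Milne cohomology of $L$ in degree $m+1$ is generated by symbols with all entries but one taken from $F$. We also show that if the mod $p$ cohomology of $F$ is finite in degree $m$, then that of $L$ vanishes in degree $m+1$. In particular, the $\nu$-invariant grows by at most one in a finite extension, as Aravire and Baeza proved for $p=2$. The bound is sharp, and $p$-groups are the only Galois groups which never allow it to be attained.
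\end{abstract}


\maketitle

\parskip=10pt plus 2pt minus 2pt

In 1976 R.~Elman and T.~Y.~Lam studied how the vanishing of the powers $I^nF$ of the fundamental ideal of the Witt ring behaves in a finite extension $L/F$ of fields of characteristic not $2$ \cite{EL}. Their work leads to the question whether $I^nF=0$ always forces $I^{n+1}L=0$. The known general bound, due to Leep and carried over to Milnor $K$-theory by Becher, has $\lfloor\log_2[L:F]\rfloor$ in place of $1$. (See \cite{Be}.) The first case of the question is close to the conjecture of Bogomolov, in the form given by Positselski, that adjoining to a field all $p$-power roots of its elements produces a field of cohomological $p$-dimension at most $1$ \cite{P}.

In characteristic $p$ the groups to consider are the Kato--Milne groups, defined by means of differential forms. For $p=2$ Kato identified them with the graded pieces of the Witt group of quadratic forms \cite{K1}, and in 1989 Aravire and Baeza answered the question affirmatively in this case \cite{AB}. Theirs is the closest earlier result. We have found no treatment of odd $p$, where quadratic forms are not available.

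Here we answer the question for Kato--Milne cohomology at every prime $p$. We prove more: to obtain vanishing in degree $m+1$ over all algebraic extensions, it is enough that the group in degree $m$ over the base field be \emph{finite}. This appears to be new for $p=2$ as well. It has no analogue away from the characteristic, since $\mathbb{C}((t_1))\cdots((t_n))$ has finite and nonzero mod $p$ cohomology in each degree up to $n$.

The idea of moving the entries of a symbol into the base field goes back to Bass and Tate \cite{BT}. Our way of doing so is short, and it rests on the fact that a differential form may be multiplied by a scalar. It says nothing about primes other than the characteristic. In particular, we make no progress on the original question in characteristic not $2$, or on Bogomolov's conjecture.

From now on every field has characteristic $p>0$. We write $F_s$ for a separable closure of $F$, $G_F$ for $\Gal(F_s/F)$, $K_mF$ for Milnor $K$-theory, and $k_mF$ for $K_mF/pK_mF$. For an abelian group $A$, let $A[p]$ be its $p$-torsion subgroup and $A\{p\}$ its $p$-primary torsion subgroup. Let $\Omega_F^m$ be the space of absolute differential $m$-forms, and set $\dlog a=da/a$. The group $H^{m+1}(F)$, $m\ge0$, is the cokernel of the additive map $\wp\colon\Omega^m_F\to\Omega^m_F/d\Omega^{m-1}_F$ given by
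\begin{equation*}
    \wp(x\dlog a_1\wedge\dots\wedge\dlog a_m)=(x^p-x)\dlog a_1\wedge\dots\wedge\dlog a_m .
\end{equation*}
It is generated by the classes $[x,a_1,\dots,a_m)$ of the forms $x\dlog a_1\wedge\dots\wedge\dlog a_m$. We have $H^1(F)=F/\wp F$ and $H^2(F)=\Br(F)[p]$. Define
\begin{equation*}
    \nu(F)=\inf\{m\ge 0\ \vert\ H^{m+1}(F)=0\}.
\end{equation*}
Because the groups are generated by symbols, $H^{m+1}(F)=0$ for all $m\ge\nu(F)$.

We need the following results on Milnor $K$-theory.

\begin{theorem}[Bloch--Gabber--Kato {\cite[Theorem~2.1]{BK}}; Izhboldin \cite{I}]\label{th:known}
For every $F$ and $m\ge 0$, the sequence
\begin{equation*}
    0\to k_mF\xrightarrow{\ \dlog\ }\Omega^m_F\xrightarrow{\ \wp\ }\Omega^m_F/d\Omega^{m-1}_F
\end{equation*}
is exact, and $K_mF$ has no $p$-torsion.
\end{theorem}

The $p$-primary version of $H^{m+1}(F)$ is
\begin{equation*}
    \Hc^{m+1}(F)=H^1(G_F,K_mF_s\otimes\QZ).
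\end{equation*}
Thus $\Hc^1(F)$ is the group of characters of $G_F$ of $p$-power order, and $\Hc^2(F)=\Br(F)\{p\}$. For $\xi\in\Hc^m(F)$ and $b\in L^\times$ we write $\xi\cdot b\in\Hc^{m+1}(L)$ for the cup product of the restriction of $\xi$ with $b$. We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $L/F$ be an algebraic extension and let $m\ge 1$.
\begin{enumerate}
    \item The group $\Hc^{m+1}(L)$ is generated by the products $\xi\cdot b$ with $\xi\in\Hc^m(F)$ and $b\in L^\times$.
    \item If $H^m(F)$ is finite, then $H^{m+1}(L)=0$.
    \item If $L/F$ is finite, then $\nu(F)\le\nu(L)\le\nu(F)+1$.
\end{enumerate}
\end{theorem}

The first part of the following corollary is the Artin--Schreier counterpart of the conjecture of Bogomolov and Positselski.

\begin{cor*}
\leavevmode
\begin{enumerate}
    \item Let $L/F$ be algebraic and suppose that $F\subseteq\wp L$. Then $\Br(L)\{p\}=0$.
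    \item For every torus $S$ over $F$, the group $H^2(F,S)\{p\}$ is generated by cup products of elements of $H^2(F,\Z)\{p\}$ with points of $S(F)$. Hence each of its elements is split by a finite abelian $p$-extension of $F$.
\end{enumerate}
\end{cor*}

The upper bound in Theorem~\ref{th:main}(3) cannot be lowered.

\begin{theorem}\label{th:sharp}
\leavevmode
\begin{enumerate}
    \item A finite group $G$ is a $p$-group if and only if $\nu(L)=\nu(F)$ for every Galois extension $L/F$ with group $G$.
    \item For every $m\ge0$ and every prime $\ell\ne p$ there is a cyclic extension $L/F$ of degree $\ell$ with $\nu(F)=m$ and $\nu(L)=m+1$.
\end{enumerate}
\end{theorem}

The main step is Lemma~\ref{le:key}, according to which the differentials of a finite separable extension $L$ are spanned over the \emph{smaller} field $F$ by logarithmic differentials, even when these are drawn from a subgroup of finite index in $L^\times$. Section~\ref{se:groups} collects what we need about divisibility, inseparable extensions and traces. In section~\ref{se:red} we formulate Lemma~\ref{le:key} and deduce Theorem~\ref{th:main} and the Corollary from it. The lemma is proved in section~\ref{se:key}, and Theorem~\ref{th:sharp} in section~\ref{se:sharp}.

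\section{Kato--Milne groups}\label{se:groups}

The facts in this section are standard in substance (see \cite{I,K2}). We include proofs in the form we need.

\begin{lemma}[Divisibility Lemma]\label{le:div}
Let $A$ be a $p$-primary torsion abelian group and $D$ a divisible subgroup containing $A[p]$. Then $D=A$.
\end{lemma}

\begin{proof}
Since $D$ is divisible, $A=D\oplus B$ for some $B$. Then $B[p]=0$, so $B=0$.
\end{proof}

Over $F_s$ the map $\wp$ in Theorem~\ref{th:known} is surjective. Its source and target are obtained from the corresponding $F^p$-vector spaces for $F$ by extending scalars to $F_s^p$. Their $G_F$-invariants are therefore the corresponding spaces for $F$, and by additive Hilbert~90 their first cohomology vanishes. The long exact sequence gives
\begin{equation}\label{eq:desc}
    (k_mF_s)^{G_F}=k_mF\qquad\text{and}\qquad H^{m+1}(F)\simeq H^1(G_F,k_mF_s).
\end{equation}
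Here $[x,a_1,\dots,a_m)$ corresponds to $\chi_x\cup\{a_1,\dots,a_m\}$, where $\chi_x$ is the Artin--Schreier character of $x$. We also recall that $\operatorname{cd}_pG_F\le1$ \cite[II.2.2]{S}, so that $\Hc^1(F)$ is divisible.

\begin{lemma}\label{le:primary}
The group $\Hc^{m+1}(F)$ is divisible and is generated by the classes $\chi\cup\{a_1,\dots,a_m\}$ with $\chi\in\Hc^1(F)$ and $a_i\in F^\times$. The natural map $H^{m+1}(F)\to\Hc^{m+1}(F)[p]$ is an isomorphism.
\end{lemma}

\begin{proof}
Set $M=K_mF_s\otimes\QZ$. Since $K_mF_s$ has no $p$-torsion, the sequence
\begin{equation*}
    0\to k_mF_s\to M\xrightarrow{\ p\ }M\to 0
\end{equation*}
is exact. The image of $K_mF\otimes\QZ$ in $M^{G_F}$ is divisible, and by \eqref{eq:desc} it contains $M^{G_F}[p]$. By Lemma~\ref{le:div}, $M^{G_F}$ is divisible. The long exact sequence now identifies $H^1(G_F,k_mF_s)$ with $\Hc^{m+1}(F)[p]$.

The subgroup of $\Hc^{m+1}(F)$ generated by the classes $\chi\cup\{a_1,\dots,a_m\}$ is divisible, because $\Hc^1(F)$ is, and it contains $H^{m+1}(F)$. A second application of Lemma~\ref{le:div} finishes the proof.
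\end{proof}

In particular, $H^{m+1}(F)=0$ if and only if $\Hc^{m+1}(F)=0$.

\begin{lemma}\label{le:insep}
Let $L/F$ be purely inseparable. Then $\Hc^{m+1}(F)\to\Hc^{m+1}(L)$ is surjective for all $m\ge0$. If $L/F$ is also finite, then $\nu(L)=\nu(F)$.
\end{lemma}

\begin{proof}
We have $G_L=G_F$. Consider a generator $\chi\cup\{b_1,\dots,b_m\}$ of $\Hc^{m+1}(L)$. Choose a power $q$ of $p$ such that every $b_i^q$ lies in $F$, and choose $\chi'\in\Hc^1(F)$ with $q^m\chi'=\chi$. Then the generator is the restriction of $\chi'\cup\{b_1^q,\dots,b_m^q\}$. This proves surjectivity, and hence $\nu(L)\le\nu(F)$.

If $L/F$ is finite, then $L^{q'}\subseteq F$ for some power $q'$ of $p$. The field $F$ is purely inseparable over $L^{q'}\simeq L$, so $\nu(F)\le\nu(L)$ as well.
\end{proof}

\begin{lemma}\label{le:trace}
Let $L/F$ be finite and separable. The trace induces a surjection $H^{m+1}(L)\to H^{m+1}(F)$. If $L/F$ is Galois with group $G$, it induces an isomorphism from the coinvariants $H^{m+1}(L)_G$ onto $H^{m+1}(F)$.
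\end{lemma}

\begin{proof}
We have $\Omega^j_L=L\otimes_F\Omega^j_F$. The surjections $\Tr\otimes1\colon\Omega^j_L\to\Omega^j_F$ commute with $d$ and $\wp$, since the trace is a sum of field embeddings. This gives the first assertion. In the Galois case the normal basis theorem shows that they induce isomorphisms $(\Omega^j_L)_G\simeq\Omega^j_F$. The second assertion follows because taking coinvariants commutes with cokernels.
\end{proof}

\section{Logarithmic differentials}\label{se:red}

The next lemma will be proved in section~\ref{se:key}.

\begin{lemma}\label{le:key}
Let $L/F$ be finite and separable, and let $T$ be a subgroup of finite index in $L^\times$. Then the forms $\dlog b$, $b\in T$, span $\Omega^1_L$ as a vector space over $F$.
\end{lemma}

We first explain how it is used.

\begin{reduction}
Lemma~\ref{le:key} implies Theorem~\ref{th:main} and the Corollary.
\end{reduction}

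\begin{proof}
Let $E/F$ be finite and separable, let $T$ have finite index in $E^\times$, and let $m\ge1$. Since $\Omega^m_E=E\otimes_F\Omega^m_F$, the group $\Omega^m_E$ is generated by the forms $\omega\wedge\lambda$ with $\omega\in\Omega^{m-1}_F$ and $\lambda\in\Omega^1_E$. By Lemma~\ref{le:key} we may write $\lambda=\sum x_i\dlog b_i$ with $x_i\in F$ and $b_i\in T$. Then $\omega\wedge\lambda=\sum(x_i\omega)\wedge\dlog b_i$, and each $x_i\omega$ lies in $\Omega^{m-1}_F$. Hence
\begin{equation}\label{eq:gen}
    H^{m+1}(E)=\sum_{b\in T}H^m(F)\cdot b .
\end{equation}

Now let $L/F$ be algebraic and let $L'$ be the separable closure of $F$ in $L$. Every class in $H^{m+1}(L')$ comes from a finite subextension $E/F$ of $L'/F$.

We prove Theorem~\ref{th:main}(1). The products $\xi\cdot b$ with $\xi\in\Hc^m(F)$ and $b\in L'^\times$ generate a subgroup of $\Hc^{m+1}(L')$ which is divisible by Lemma~\ref{le:primary}. By \eqref{eq:gen} with $T=E^\times$, it contains $H^{m+1}(L')=\Hc^{m+1}(L')[p]$. By Lemma~\ref{le:div} it is all of $\Hc^{m+1}(L')$. This group maps onto $\Hc^{m+1}(L)$ by Lemma~\ref{le:insep}.

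For Theorem~\ref{th:main}(2), suppose that $H^m(F)$ is finite. Let $E/F$ be finite and separable, and let $\varphi\colon H^{m+1}(E)\to\Fp$ be any linear form. The homomorphism
\begin{equation*}
    E^\times\to\Hom(H^m(F),\Fp),\qquad b\mapsto\big(\xi\mapsto\varphi(\xi\cdot b)\big),
\end{equation*}
has finite target, so its kernel $T$ has finite index. Applying \eqref{eq:gen} to this $T$, we find $\varphi=0$. Since $\varphi$ was arbitrary, $H^{m+1}(E)=0$. Therefore $H^{m+1}(L')=0$, and $H^{m+1}(L)=0$ by Lemmas~\ref{le:primary} and~\ref{le:insep}.

For Theorem~\ref{th:main}(3), Lemmas~\ref{le:trace} and~\ref{le:insep} give $\nu(F)\le\nu(L')=\nu(L)$. If $\nu(F)$ is finite, then part~(2) with $m=\nu(F)+1$ gives $\nu(L)\le\nu(F)+1$.

We turn to the Corollary. If $F\subseteq\wp L$, then $F\subseteq\wp L'$, because Artin--Schreier equations are separable. By \eqref{eq:gen}, $H^2(L')$ is generated by symbols $[x,b)$ with $x\in F$, and these vanish. Thus $\Hc^2(L')=0$, and $\Br(L)\{p\}=\Hc^2(L)=0$ by Lemma~\ref{le:insep}.

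Finally, let $S$ be a torus over $F$. Writing its cocharacter lattice as a quotient of a permutation lattice, we obtain an exact sequence of tori
\begin{equation*}
    1\to S'\to R\to S\to1,\qquad R=\prod_iR_{E_i/F}\mathbb{G}_m,
\end{equation*}
with the $E_i/F$ finite and separable. Since $\operatorname{cd}_pG_F\le1$, the strict cohomological $p$-dimension of $G_F$ is at most $2$ \cite[I.3.2]{S}. Hence $H^3(F,S')\{p\}=0$, and $H^2(F,R)\{p\}$ maps onto $H^2(F,S)\{p\}$. Shapiro's lemma identifies $H^2(F,R)$ with $\oplus_i\Br(E_i)$, compatibly with cup products by $H^2(F,\Z)$. As $H^2(F,\Z)\{p\}=\Hc^1(F)$, the assertion for $R$ is Theorem~\ref{th:main}(1) with $m=1$, and the assertion for $S$ follows. A sum of such cup products is split by the compositum of the cyclic extensions attached to the characters which occur in it.
\end{proof}

\section{Proof of Lemma~\ref{le:key}}\label{se:key}

If $F$ is perfect, then $\Omega^1_L=0$. Assume that $F$ is imperfect, and hence infinite. The space $\Omega^1_L=L\otimes_F\Omega^1_F$ is the sum of the lines $L\,da$ with $a\in F\setminus F^p$. Fix such an $a$. It is enough to show that $L\,da$ lies in the $F$-span of $\dlog T$.

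Let $n=[L:F]$ and write $L=F(\theta)$. The extension $L/F(\theta^p)$ is both separable and purely inseparable, so it is trivial. Hence
\begin{equation*}
    \eta=a+\theta^p
\end{equation*}
generates $L$ over $F$. Since $L/F$ is separable, $a\notin L^p$. Therefore, for every $u\in F^p$,
\begin{equation*}
    \eta+u\ne0\qquad\text{and}\qquad d(\eta+u)=da .
\end{equation*}

As $F^p$ is infinite and $T$ has finite index, there are distinct elements $u_0,u_1,\dots,u_n$ of $F^p$ such that all the $\eta+u_i$ lie in one coset of $T$. For $1\le i\le n$ set $b_i=(\eta+u_i)/(\eta+u_0)\in T$. Then
\begin{equation*}
    \dlog b_i=\frac{u_0-u_i}{\eta+u_i}\cdot\frac{da}{\eta+u_0}.
\end{equation*}
Each $u_0-u_i$ lies in $F^\times$. So the $\dlog b_i$ span $L\,da$ over $F$ provided that the $n$ elements $1/(\eta+u_i)$, $1\le i\le n$, are linearly independent over $F$.

Suppose that $\sum_{i=1}^nx_i/(\eta+u_i)=0$ with $x_i\in F$. Then $\eta$ is a root of
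\begin{equation*}
    f(X)=\sum_{i=1}^nx_i\prod_{\substack{1\le j\le n\\ j\ne i}}(X+u_j)\in F[X].
\end{equation*}
This polynomial has degree less than $n=[F(\eta):F]$, so it is zero. Evaluating it at $-u_i$ gives $x_i=0$ for each $i$.
\qed

\section{Proof of Theorem~\ref{th:sharp}}\label{se:sharp}

We begin with part~(1). Let $G$ be a $p$-group and $L/F$ a Galois extension with group $G$. If $H^{m+1}(F)=0$, then $H^{m+1}(L)_G=0$ by Lemma~\ref{le:trace}. The augmentation ideal of $\Fp G$ is nilpotent, so $H^{m+1}(L)=0$. Thus $\nu(L)\le\nu(F)$, and equality holds by Theorem~\ref{th:main}(3).

For the converse we use a tower of generic splitting fields, the usual way of producing a field with trivial Brauer group. (That such a field may have a finite extension with nontrivial Brauer group was observed by Auslander; see \cite[II.3.1]{S}.) We need Amitsur's theorem \cite{Am}: if $X$ is the Severi--Brauer variety of a central simple algebra $A$ over a field $K$, then the kernel of $\Br(K)\to\Br(K(X))$ is generated by the class of $A$.

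Suppose that $G$ contains an element $\tau$ of prime order $\ell\ne p$. Let $G$ permute the variables of $L_0=\Fp(x_g,y_g\ \vert\ g\in G)$ by left translation, and put $F_0=L_0^G$. Consider
\begin{equation*}
    \beta=(1-\tau)[x_1,y_1)=[x_1,y_1)-[x_\tau,y_\tau)\in\Br(L_0)[p].
\end{equation*}
Over $L_0(y_\tau^{1/p})$ the second symbol splits. The first does not, since this is a rational function field having $x_1$ and $y_1$ among its variables. Hence $\beta\ne0$. Moreover, $(1+\tau+\dots+\tau^{\ell-1})\beta=0$.

Let $K/F_0$ be a regular extension, so that $M=L_0\otimes_{F_0}K$ is a field, Galois over $K$ with group $G$. Assume that $\beta_M\ne0$, and let $X$ be a Severi--Brauer variety over $K$. If $\beta$ vanished over $M(X)$, then by Amitsur's theorem $\beta_M$ would come from $\Br(K)$ and so be fixed by $\tau$. We would then have
\begin{equation*}
    \ell\beta_M=(1+\tau+\dots+\tau^{\ell-1})\beta_M=0,
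\end{equation*}
which is impossible because $\beta_M$ has order $p$. Thus $K(X)$ has the same two properties as $K$: it is regular over $F_0$, and $\beta$ is nonzero over its compositum with $L_0$. Both properties pass to unions of chains.

Starting from $F_0$, we construct $F_{j+1}$ from $F_j$ by splitting the classes of $\Br(F_j)$ one at a time in this way, by transfinite induction. Put $F=\cup_jF_j$ and $L=L_0\otimes_{F_0}F$. Then $L/F$ is Galois with group $G$, $\Br(F)=0$, and $\beta_L\ne0$. Hence $\nu(F)\le1<\nu(L)$.

We now prove part~(2), starting with $m=0$. Let $k_0=\overline{\mathbb{F}}_p(x)$, let $y^\ell=x$, and let $k_1$ be the maximal Galois $p$-extension of $k_0$. Then $H^1(k_1)=0$. We have $\Gal(k_1(y)/k_0)=P\times\langle\tau\rangle$, where $P=\Gal(k_1(y)/k_0(y))$ and $\tau y=\zeta y$ for a primitive $\ell$th root of unity $\zeta$. If $y$ lay in $\wp(k_1(y))$, its class in $H^1(k_0(y))$ would be a character of $P$, and hence fixed by $\tau$. Then $(\zeta-1)y$ would lie in $\wp(k_0(y))$, which is impossible as it has a simple pole at $y=\infty$. So $H^1(k_1(y))\ne0$. Let $k$ be the perfect closure of $k_1$ and $k'=k(y)$. Passing to the perfect closure does not change the Galois groups. Hence $k'/k$ is a cyclic extension of perfect fields of degree $\ell$, with $H^1(k)=0$ and $H^1(k')\ne0$.

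For general $m$ we use the following computation, a special case of results of Kato \cite{K2}. If $\kappa$ is perfect and $\kappa_j=\kappa((t_1))\cdots((t_j))$, then
\begin{equation}\label{eq:laurent}
    H^{m+1}(\kappa_m)\simeq H^1(\kappa).
\end{equation}
Indeed, $t_1,\dots,t_j$ is a $p$-basis of $\kappa_j$. Using $\dlog t_1\wedge\dots\wedge\dlog t_j$ as a basis of $\Omega^j_{\kappa_j}$, we obtain $H^{j+1}(\kappa_j)=\kappa_j/R_j$, where
\begin{equation*}
    R_j=\wp(\kappa_j)+\sum_{e}\kappa_j^p\,t_1^{e_1}\cdots t_j^{e_j}
\end{equation*}
and $e$ runs over the nonzero elements of $\{0,\dots,p-1\}^j$. Clearly $R_{j-1}\subseteq R_j$.

We claim that $\kappa_j=\kappa_{j-1}+R_j$. A series of positive order in $t_j$ lies in $\wp(\kappa_j)$ by Hensel's lemma. Consider a term $ct_j^{-i}$ with $c\in\kappa_{j-1}$ and $i>0$. If $p\nmid i$, it lies in $R_j$. If $p\mid i$, let $c_0^p$ be the component of $c$ in $\kappa_{j-1}^p$ with respect to the $p$-basis. Then $ct_j^{-i}\equiv c_0^pt_j^{-i}\equiv c_0t_j^{-i/p}$ modulo $R_j$, and the claim follows by induction on $i$. Consequently $\kappa/\wp\kappa\to\kappa_m/R_m$ is surjective. It is injective because the iterated constant term $\kappa_m\to\kappa$ is the identity on $\kappa$ and sends $R_m$ into $\wp\kappa$. This proves \eqref{eq:laurent}.

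Now take $F=k((t_1))\cdots((t_m))$ and $L=k'((t_1))\cdots((t_m))$. The extension $L/F$ is cyclic of degree $\ell$. By \eqref{eq:laurent}, $H^{m+1}(F)=0$ and $H^{m+1}(L)\ne0$, so $\nu(F)\le m<\nu(L)$. Theorem~\ref{th:main}(3) forces $\nu(F)=m$ and $\nu(L)=m+1$.
\qed

\begin{thebibliography}{AB}

\bibitem[Am]{Am} S.~A.~Amitsur, Generic splitting fields of central simple algebras, \emph{Ann. of Math.} (2) \textbf{62} (1955), 8--43.

\bibitem[AB]{AB} R.~Aravire and R.~Baeza, The behavior of the $\nu$-invariant of a field of characteristic $2$ under finite extensions, \emph{Rocky Mountain J. Math.} \textbf{19} (1989), 589--600.

\bibitem[BT]{BT} H.~Bass and J.~Tate, The Milnor ring of a global field, \emph{Algebraic $K$-theory II}, Lecture Notes in Math. 342, Springer, 1973, 349--446.

\bibitem[Be]{Be} K.~J.~Becher, Milnor $K$-groups and finite field extensions, \emph{$K$-Theory} \textbf{27} (2002), 245--252.

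\bibitem[BK]{BK} S.~Bloch and K.~Kato, $p$-adic \'etale cohomology, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{63} (1986), 107--152.

\bibitem[EL]{EL} R.~Elman and T.~Y.~Lam, Quadratic forms under algebraic extensions, \emph{Math. Ann.} \textbf{219} (1976), 21--42.

\bibitem[I]{I} O.~Izhboldin, On $p$-torsion in $K^M_*$ for fields of characteristic $p$, \emph{Algebraic $K$-theory}, Adv. Soviet Math. 4, Amer. Math. Soc., 1991, 129--144.

\bibitem[K1]{K1} K.~Kato, Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two, \emph{Invent. Math.} \textbf{66} (1982), 493--510.

\bibitem[K2]{K2} K.~Kato, Galois cohomology of complete discrete valuation fields, \emph{Algebraic $K$-theory, Part II}, Lecture Notes in Math. 967, Springer, 1982, 215--238.

\bibitem[P]{P} L.~Positselski, Koszul property and Bogomolov's conjecture, \emph{Int. Math. Res. Not.} 2005, no.~31, 1901--1936.

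\bibitem[S]{S} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
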